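\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Periodic Messages with Arbitrary Delays Can Be Scheduled at Almost Full Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textit{periodic message assignment} problem, $n$ messages of unit length are sent once in every period of length $P$. Each message crosses $k$ shared links after its own prescribed delays and cannot be buffered. The task is to choose the sending times so that no two messages collide, and the basic question is which \textit{load} $n/P$ guarantees a solution for all delays. For $k=2$, previous work guarantees a solution for loads below $2/5$ and gives an unsolvable instance of load $4/5$. This paper settles the question for every $k$. Over all instances the threshold is exactly $1/k$. Our main result is that the threshold tends to $1$ as the number of messages grows, and that solutions can then be found in randomized polynomial time. For $k=2$, a load of $1-\exp(-c\sqrt{\ln P})$ is always achievable. On the other hand, some delays force an idle time of order $P^{1-1/k}$ on every link.
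\end{abstract}

\section{Introduction}
Scheduling periodic messages without buffers was studied by Barth, Guiraud, and Strozecki~\cite{BGS,GS} as a way to reduce latency in cloud radio access networks. In such a network, each of $n$ antennas sends one message per period to a remote processing unit and receives an answer. All messages share one link on the way out and one link on the way back. The time between the two crossings, called the \textit{delay}, depends on the antenna and cannot be changed. Only the sending times are free, and they must avoid collisions on both links at once. This is the \textit{periodic message assignment (PMA)} problem. It is a special case of periodic event scheduling~\cite{SU}, and it extends naturally to any number $k$ of shared links.

The fraction of the period in which a link is busy is called the \textit{load}. A network designer has little control over the delays, and therefore wants to know the largest load at which a schedule exists for \emph{all} delays. For $k=2$, any load below $1/3$ was shown to suffice in~\cite{BGS}. This was raised in~\cite{GS} to $3/8$, and to $2/5$ when there are many messages. The same paper reports an instance of load $4/5$ that has no schedule, and observes that its method does not reach $41/100$.

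When $k=2$ and the period and all delays are multiples of the message length, the problem is solved by a classical theorem of M.~Hall on abelian groups~\cite{Hall}, and every load below $1$ is feasible. Integer delays were also studied for larger networks, as edge colorings with delays~\cite{AA}. Hall's theorem does not cover three or more links. It also does not cover arbitrary delays, for which messages that are tightly packed on one link leave unusable fragments of time on the other.

This paper shows that, asymptotically, neither difficulty costs anything: for every fixed $k$, load $1-o(1)$ is feasible for all delays. We give an explicit error term for $k=2$, and prove that the idle time must nevertheless grow as a power of the period. We also show that the threshold is exactly $1/k$ when instances with few messages are included.

The remaining sections are arranged as follows. Section~\ref{sec:defs} defines the problem and states the results. Section~\ref{sec:thr} determines the threshold over all instances. Section~\ref{sec:tools} develops the tools that are common to the two main constructions. Assignments of load $1-o(1)$ are constructed in Section~\ref{sec:main}, and the sharper result for two links is proved in Section~\ref{sec:two}. Section~\ref{sec:upper} gives the upper bound, and Section~\ref{sec:conc} lists open questions.

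\section{Definitions}\label{sec:defs}
We write $[n]=\{0,1,\dots,n-1\}$ and $z_+=\max\{z,0\}$. Throughout the paper $k\geq 2$ is a fixed integer, and the length of a message is the unit of time.

\begin{definition}
An \textbf{instance} with $n$ messages, $k$ links, and real period $P\geq1$ is a list of \textbf{delays} $d_{i,r}\in\R/P\Z$, where $i\in[n]$ and $r\in[k]$. Its \textbf{load} is $n/P$. If message $i$ is given the \textbf{offset} $x_i\in\R/P\Z$, then on link $r$ it occupies the arc
$$[x_i+d_{i,r},\;x_i+d_{i,r}+1).$$
Two messages \textbf{collide} if their arcs intersect on some link. An \textbf{assignment} is a choice of all offsets without collisions, and the instance is \textbf{feasible} if it has one. A \textbf{partial assignment} is an assignment for a subset of the messages. The other messages are said to be \textbf{omitted}.
\end{definition}

By shifting the offsets we may always assume that $d_{i,0}=0$. For $k=2$ we then write $d_i=d_{i,1}$.

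\begin{example}
Let $k=2$, $P=5$, and $(d_0,d_1,d_2)=(0,\frac12,3)$. The offsets $(0,2,1)$ form an assignment, since the arcs on link~$1$ start at $0$, $\frac52$, and $4$. In contrast, the instance with $P=3$ and $(d_0,d_1)=(0,\frac32)$ is infeasible. Link~$0$ forces $x_1-x_0\in[1,2]$, and then the messages collide on link~$1$.
\end{example}

\begin{definition}
Let $M_k(P)$ be the largest $n$ such that every instance with $n$ messages, $k$ links, and period $P$ is feasible.
\end{definition}

Clearly $M_k(P)\leq P$. In~\cite{BGS,GS} time is discrete and a message takes $\tau$ time steps. The next claim shows that our results apply to that model for every $\tau$.

\begin{claim}\label{cl:round}
If a feasible instance has its period and all its delays in $\frac1\tau\Z$, then it has an assignment with offsets in $\frac1\tau\Z$.
\end{claim}
\begin{IEEEproof}
Choose real representatives for an assignment. Messages $i$ and $j$ do not collide on link $r$ if and only if
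$$1\leq x_i-x_j+d_{i,r}-d_{j,r}-zP\leq P-1$$
for some integer $z$. These are bounds on $x_i-x_j$ by elements of $\frac1\tau\Z$. They remain true when all offsets are rounded down to $\frac1\tau\Z$.
\end{IEEEproof}

The following theorem collects the known results.

\begin{theorem}\label{th:known}
For $k=2$ the following hold.
\begin{enumerate}[(a)]
\item Every instance of load less than $3/8$ is feasible~\cite{GS}.
\item Every instance of load less than $2/5$ with $n\geq220$ is feasible~\cite{GS}.
\item There is an infeasible instance of load $4/5$~\cite{GS}.
\item If $a_0,\dots,a_{n-1}\in\Z_n$ sum to zero, then there are distinct $u_0,\dots,u_{n-1}\in\Z_n$ such that the sums $u_i+a_i$ are distinct~\cite{Hall}. The proof finds them in polynomial time.
\end{enumerate}
\end{theorem}

The gap between (b) and (c) leaves the following problem.

\begin{problem}\label{prob}
Find the largest load that guarantees feasibility, both over all instances and as $n\to\infty$.
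\end{problem}

Our results are gathered in the next theorem.

\begin{theorem}\label{th:all}
For every $k\geq2$ the following hold.
\begin{enumerate}[(a)]
\item Every instance of load at most $1/k$ is feasible, and no larger constant has this property.
\item $M_k(P)=(1-o(1))P$ as $P\to\infty$.
\item There is a constant $c>0$ such that for all large $P$,
$$M_2(P)\geq P-P\exp(-c\sqrt{\ln P}).$$
\item There is a constant $c_k>0$ such that for all large $P$,
$$M_k(P)\leq P-c_kP^{1-1/k}.$$
\end{enumerate}
\end{theorem}

Parts (a) and (b) solve Problem~\ref{prob}. Part (a) is a short application of known algebraic tools. Part (b) is the main result. For $k=2$ it replaces the constant $2/5$ in Theorem~\ref{th:known}(b) by any constant below $1$, for large $n$. By Claim~\ref{cl:round} with $\tau=1$, it also gives an asymptotic form of Hall's theorem in every dimension: any $(1-o(1))P$ vectors of $\Z_P^k$ can be translated along $(1,\dots,1)$ so that they become distinct in every coordinate. Part (d) shows that the error term cannot be bounded by a constant when the delays are arbitrary, even for $k=2$.

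The proofs of (b) and (c) are randomized algorithms. Their expected running time is polynomial in $P$, where an arithmetic operation on delays counts as one step. This is also polynomial in $n$, since for $P\geq2kn$ the offsets can be chosen greedily. Table~\ref{tab} lists the main notation.

\begin{table}[h]
\caption{Notation}\label{tab}
\centering
\begin{tabular}{ccc}
\hline
Symbol & Meaning & Defined in\\
\hline
$d_{i,r}$, $x_i$ & Delay and offset of message $i$ & Sec.~\ref{sec:defs}\\
$M_k(P)$ & Number of messages that always fit & Sec.~\ref{sec:defs}\\
$\varepsilon=1/q$ & Accuracy parameter & Sec.~\ref{sec:tools}\\
$N$ & Number of cells on a link & Sec.~\ref{sec:tools}\\
$a_{i,r}$ & Integer part of a rescaled delay & Def.~\ref{def:cells}\\
$\nu_\pi$ & Distribution of $\pi(x)-x$ & Def.~\ref{def:break}\\
$\df(\pi,\mu)$ & Deficiency of $\pi$ with respect to $\mu$ & Def.~\ref{def:break}\\
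\hline
\end{tabular}
\end{table}

\section{Assignments of Load $1/k$}\label{sec:thr}
This section proves Theorem~\ref{th:all}(a). The following lemma is contained in the proof of the packing theorem of Karasev and Petrov~\cite[Th.~2]{KP}. We recall their argument.

\begin{lemma}\label{lem:dyson}
Let $p$ be a prime and let $e,n$ be positive integers with $en<p$. For $i<j$ in $[n]$, let $S_{ij}\subseteq\F_p$ have at most $2e$ elements. Then there are $t_0,\dots,t_{n-1}\in\F_p$ with $t_i-t_j\notin S_{ij}$ for all $i<j$.
\end{lemma}
\begin{IEEEproof}
Pad each $S_{ij}$ to a list of length $2e$. The polynomial $\prod_{i<j}\prod_{s\in S_{ij}}(t_i-t_j-s)$ has degree $en(n-1)$. By Dyson's identity~\cite{Good}, its coefficient at $\prod_it_i^{e(n-1)}$ is $\pm(en)!/(e!)^n$, which is nonzero in $\F_p$. Since $e(n-1)<p$, the Combinatorial Nullstellensatz~\cite{Alon} gives a point of $\F_p^n$ at which the polynomial does not vanish.
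\end{IEEEproof}

\begin{theorem}\label{th:thr}
Every instance with $P\geq kn$ is feasible. For every $\lambda\in(1/k,1]$ there is an infeasible instance of load $\lambda$.
\end{theorem}
\begin{IEEEproof}
First let $P>kn$. Take a large prime $p$ and consider offsets $x_i=Pt_i/p$ with $t_i\in\F_p$. Two messages collide on a given link exactly when $x_i-x_j$ lies in a certain open arc of length $2$. Hence at most $k(2p/P+1)$ values of $t_i-t_j$ are forbidden. For $e=\lceil kp/P+k/2\rceil$ and $p$ large we have $en<p$, so Lemma~\ref{lem:dyson} gives an assignment.

If $P=kn$, then by rescaling there is an assignment for messages of any length $\ell<1$. A limit point of these assignments as $\ell\to1$ is an assignment for length $1$.

For the second statement take $n=2$, $P=2/\lambda<2k$, $d_{0,r}=0$, and $d_{1,r}=rP/k$. The $k$ points $x_1-x_0+rP/k$ are equally spaced. One of them is within distance $P/(2k)<1$ of zero, and this is a collision.
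\end{IEEEproof}

For $k=2$ the assignment can be found in polynomial time, by combining Hall's theorem with a variant of the load-doubling reduction in~\cite[Th.~9]{GS}. Let $g=P/n\geq2$ and write $d_i=ga_i+e_i$ with $a_i\in\Z$ and $0\leq e_i<g$. Choose $t\in[n]$ with $t+\sum_ia_i\equiv0\pmod n$. For the $t$ largest values $e_i$, replace $(a_i,e_i)$ by $(a_i+1,e_i-g)$. Then still $|e_i-e_j|\leq g$ for all $i,j$. Take $u_i$ from Theorem~\ref{th:known}(d) and set $x_i=gu_i-e_i/2$, so that $x_i+d_i=g(u_i+a_i)+e_i/2$. On both links, any two starting points are at distance at least $g/2\geq1$.

\section{Cells and Random Labels}\label{sec:tools}
Both main constructions follow the same plan. Time is divided into cells, and the cells receive random labels. Each label belongs to one group of messages, and almost all messages of the group are placed inside its cells. The few omitted messages are then placed in cells that were reserved for them.

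Let $q\geq2$ be an integer, $\varepsilon=1/q$, and $N=\lfloor(1-\varepsilon)P\rfloor$. Rescale time by the factor $N/P$. The period is now $N$, and the messages have length at most $1-\varepsilon$. Until the end of Section~\ref{sec:two} we work in this scale and assume that
\begin{equation}\label{eq:n}
n\leq(1-\varepsilon)N.
\end{equation}
If all such instances are feasible, then $M_k(P)\geq(1-2\varepsilon)P-2$.

\begin{definition}\label{def:cells}
For $r\in[k]$ and $y\in\Z_N$, the \textbf{cell} $(r,y)$ is the arc $[y,y+1)$ of link $r$. Write $d_{i,r}=a_{i,r}+\theta_{i,r}$ with $a_{i,r}\in\Z_N$ and $0\leq\theta_{i,r}<1$. The \textbf{color} of message $i$ is the vector $(\lfloor q\theta_{i,r}\rfloor)_{r\in[k]}$. If the message has an offset $x\in\Z_N$, its \textbf{slot} on link $r$ is $x+a_{i,r}$, and \textbf{its cells} are the $2k$ cells $(r,x+a_{i,r})$ and $(r,x+a_{i,r}+1)$.
\end{definition}

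A message with an offset in $\Z_N$ lies inside its cells. Messages of one color may safely share cells, as the next claim shows.

\begin{claim}\label{cl:color}
Two messages of the same color that have different slots on every link do not collide.
\end{claim}
\begin{IEEEproof}
Their fractional parts $\theta_{i,r}$ differ by less than $\varepsilon$. Hence their starting points are more than $1-\varepsilon$ apart.
\end{IEEEproof}

\subsection{Completing a Partial Assignment}
\begin{lemma}\label{lem:complete}
Partition the $kN$ cells into \textbf{clusters} of at most $b$ cells each. Reserve each cluster independently, with probability at least $\varepsilon$. Then the following holds with probability at least $1-N\exp(-\varepsilon^{4k}N/(8kb))$. Every partial assignment that avoids the reserved cells and omits at most $\varepsilon^{2k}N/(6k)$ messages can be completed greedily.
\end{lemma}
\begin{IEEEproof}
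Let $X_i$ count the offsets in $\Z_N$ for which all cells of message $i$ are reserved. Then $\E X_i\geq\varepsilon^{2k}N$. Changing the status of a cluster $C$ changes $X_i$ by at most $2|C|$, and $\sum_C(2|C|)^2\leq4kbN$. By the bounded differences inequality~\cite{McD} and the union bound, all $X_i$ are at least $\varepsilon^{2k}N/2$ with the stated probability.

Now add the omitted messages one at a time, using reserved cells only and using no cell twice. Each added message excludes at most $3k$ offsets for any later one. Fewer than $\varepsilon^{2k}N/2$ offsets are ever excluded, so the process succeeds.
\end{IEEEproof}

\subsection{Packing into a Random Set}
We use the R\"odl nibble~\cite{Rodl,PS} in the following standard form. A proof is included because we need an algorithm with a polynomial error term. The \emph{codegree} of two vertices is the number of edges that contain both.

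\begin{lemma}\label{lem:nibble}
Fix $\ell\geq2$. Suppose that an $\ell$-uniform hypergraph has $V$ vertices, $E$ edges, all degrees at most $D$, and all codegrees at most $C$, where $C\geq1$. Then a randomized algorithm, polynomial in $V$ and $D$, finds a matching of expected size at least
$$E/D-O\big((C/D)^{1/(2\ell+6)}V\big).$$
\end{lemma}
\begin{IEEEproof}
Define $\alpha$ by $C/D=\alpha^{\ell+3}$. Since $E/D\leq V$, we may assume that $\alpha\leq1/(2\ell)$. Perform rounds $t=0,1,\dots$ as long as $(1-\alpha)^t\geq\alpha$. Round $t$ starts with $E_t$ edges and with all degrees at most $D_t=(1-\alpha)^{(\ell-1)t}D$. Note that $1\leq C\leq\alpha^4D_t$.

Select each edge independently with probability $\alpha/D_t$. Add to the matching every selected edge that meets no other selected edge. In expectation this adds at least $(1-\ell\alpha)\alpha E_t/D_t$ edges. Delete all vertices of selected edges. This deletes a given vertex with probability at most $\alpha$. Delete further vertices by independent coin tosses, so that each vertex survives with probability exactly $1-\alpha$.

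A set $S$ of at most $2\ell$ vertices survives with probability $(1-\alpha)^{|S|}(1-\alpha/D_t)^{-z}$, where $z=\sum_e(|e\cap S|-1)_+\leq2\ell^2C$. This probability is between $(1-\alpha)^{|S|}$ and $(1-\alpha)^{|S|}+O(\alpha^4)$. The new degree of a vertex $v$ is at most the number $Z_v$ of edges $e\ni v$ for which $e\setminus\{v\}$ survives. At most $\ell CD_t$ ordered pairs of edges through $v$ meet outside $v$. Therefore
$$\E Z_v\leq D_{t+1}+O(\alpha^4D_t),\qquad\operatorname{Var}Z_v=O(\alpha^4D_t^2).$$
End the round by removing edges at vertices of degree greater than $D_{t+1}$ until there are none. In expectation, $O(\alpha^2D_tV)$ edges are removed.

Thus $\rho_t=\E E_t/D_t$ satisfies $\rho_{t+1}\geq(1-\alpha)\rho_t-O(\alpha^2V)$, and so $\rho_t\geq(1-\alpha)^t\rho_0-O(\alpha V)$. There are $O(\alpha^{-1}\ln\alpha^{-1})$ rounds. The expected size of the matching is at least
$$(1-\ell\alpha)\,\alpha\sum_t\rho_t\geq\rho_0-O(\sqrt\alpha\,V),$$
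as required.
\end{IEEEproof}

The next lemma places almost all messages of a group inside a random set, provided that their delays are spread out.

\begin{lemma}\label{lem:pack}
Let $m\geq1$ and $0<p,\gamma\leq1$. Let $I$ be a set of $pN$ indices, with a vector $(b_{i,j})_{j\in[m]}\in\Z_N^m$ for each $i\in I$. Let $U$ be a random subset of $[m]\times\Z_N$ that contains each point with probability $p$. Let $\sim$ be a reflexive and symmetric relation on the points such that, on every set of pairwise unrelated points, the events $v\in U$ are mutually independent. Assume the following.
\begin{enumerate}[(P1)]
\item Each point is related to at most $\gamma N$ points.
\item For each point $v$, each $y\in\Z_N$, and all $j\neq j'$, at most $\gamma N$ indices $i$ satisfy $(j',y+b_{i,j'}-b_{i,j})\sim v$.
\end{enumerate}
Then, given $U$, a randomized polynomial-time algorithm finds $I'\subseteq I$ and $x_i\in\Z_N$, $i\in I'$, such that the points $(j,x_i+b_{i,j})$ are distinct and lie in $U$, and
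$$\E|I\setminus I'|\leq K_m\,\gamma^{1/(2m+8)}p^{-m}N.$$
Here $K_m$ depends only on $m$, and the expectation includes the choice of $U$.
\end{lemma}
\begin{IEEEproof}
A \emph{candidate} is a pair $(i,x)\in I\times\Z_N$, and its points are $(j,x+b_{i,j})$, $j\in[m]$. It is \emph{good} if its points are pairwise unrelated. By (P2) with $v=(j,y)$, at most $m^2\gamma N^2$ candidates are not good.

Form an $(m+1)$-uniform hypergraph whose vertices are the indices and the points. Every good candidate $(i,x)$ with all its points in $U$ gives an edge, which consists of $i$ and these points. There are at most $(m+1)N$ vertices. With $D=p^mN$, the expected number of edges is at least $|I|D-m^2\gamma N^2$. Since $\sim$ is reflexive, (P1) gives $\gamma N\geq1$, and then (P2) shows that all codegrees are at most $\gamma N$.

The degree of an index $i$ is a sum of at most $N$ indicators, each of mean $p^m$. By (P1), each of them is independent of all but at most $m\gamma N$ of the indicators.

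A point $v$ lies in exactly one candidate of each index. Its degree is at most the number of these candidates that are good and have their other $m-1$ points in $U$. This is a sum of at most $pN$ indicators, each of mean $p^{m-1}$. By (P2), each of them is independent of all but at most $m^2\gamma N$ of the indicators.

In both cases the sum has mean at most $D$ and variance at most $m^2\gamma N^2$. Remove edges until all degrees are at most $D$. In expectation this removes at most $m\sqrt\gamma N+1\leq(m+1)\sqrt\gamma N$ edges per vertex. Hence the expected number of remaining edges is at least $|I|D-2(m+1)^2\sqrt\gamma N^2$. Lemma~\ref{lem:nibble} with $C=\gamma N$ gives a matching of expected size at least
$$|I|-O\big(\sqrt\gamma\,p^{-m}N\big)-O\big((\gamma p^{-m})^{1/(2m+8)}N\big).$$
Its edges define $I'$ and the $x_i$.
\end{IEEEproof}

To obtain labels that rarely change under prescribed shifts, we use min-wise hashing~\cite{Broder}. Give every $z\in\Z_N$ an independent uniform \textbf{priority} in $[0,1]$. The \textbf{center} of a nonempty set $F\subseteq\Z_N$ is its element of least priority. Two sets have the same center exactly when the center of their union lies in both. Therefore,
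\begin{equation}\label{eq:hash}
\Pr[F,F'\text{ have different centers}]=\frac{|F\triangle F'|}{|F\cup F'|}.
\end{equation}

\section{A Construction of Assignments of Load $1-o(1)$}\label{sec:main}
This section proves Theorem~\ref{th:all}(b). Lemma~\ref{lem:pack} cannot be applied directly, because a difference $a_{i,r}-a_{i,r'}$ may be shared by many messages. However, only boundedly many differences can be frequent. We choose labels that are almost invariant under all of them, in the spirit of the Rokhlin lemma for amenable groups~\cite{OW}. Links joined by frequent differences then behave as a single link, and Lemma~\ref{lem:pack} handles the other differences.

Fix $k$ and $\varepsilon$, and let $\delta=\varepsilon^{2k}/(48k)$. For $0<\eta\leq1$, define
$$s=(k^2/\eta+3)^k,\qquad T=(kqs)^k,\qquad\xi=\frac{\delta}{4kT}.$$
Let $t_0$ be the least positive integer with $(1+\xi)^{t_0}>(t_0+1)^s$, and let $\Phi=(t_0+1)^s$. Choose a positive $\psi(\eta)<\eta$ so small that $\gamma=\Phi^2\psi(\eta)$ is at most $1$ and satisfies
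\begin{equation}\label{eq:gamma}
K_m\,\gamma^{1/(2m+8)}(T/\delta)^m\leq\delta/T,\qquad1\leq m\leq k.
\end{equation}
The function $\psi$ depends only on $k$ and $\varepsilon$.

\subsection{Frequent Differences and Types}
For $h\in\Z_N$, let $f(h)N$ be the number of triples $(i,r,r')$ with $r\neq r'$ and $a_{i,r}-a_{i,r'}=h$. Then $f(h)=f(-h)$ and $\sum_hf(h)\leq k^2$.

Put $\eta_0=1$ and $\eta_{j+1}=\psi(\eta_j)$. The ranges $[\eta_{j+1},\eta_j)$ are disjoint. Hence for some $j<\lceil k^2/\delta\rceil$, the values $f(h)$ that lie in $[\eta_{j+1},\eta_j)$ sum to at most $\delta$. Fix $\eta=\eta_j$, together with the corresponding $s,T,\xi,\Phi,\gamma$. These numbers come from a finite list that does not depend on the instance, so we may assume that $N$ is large compared with all of them.

Omit every message that has a difference $h=a_{i,r}-a_{i,r'}$, $r\neq r'$, with $\psi(\eta)\leq f(h)<\eta$. This omits at most $\delta N$ messages. Let $H=\{h:f(h)\geq\eta\}$, and let $S$ be the set of all sums of $k$ elements of $H\cup\{0,1\}$. Since $|H|\leq k^2/\eta$, we have $|S|\leq s$.

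\begin{definition}
For a remaining message $i$, join two links $r,r'$ by an edge if $a_{i,r}-a_{i,r'}\in H$. The least link in each component of this graph is its \textbf{root}, and $\bar r$ denotes the root of the component of $r$. The \textbf{type} of $i$ consists of its color, the map $r\mapsto\bar r$, and the \textbf{shifts} $a_{i,r}-a_{i,\bar r}$, $r\in[k]$.
\end{definition}

Every shift $h$ is a sum of at most $k-1$ elements of $H$. Thus both $h$ and $h+1$ lie in $S$, and there are at most $T$ types. Moreover, distinct roots $r,r'$ of a remaining message satisfy
\begin{equation}\label{eq:rare}
f(a_{i,r}-a_{i,r'})<\psi(\eta).
\end{equation}
Let $p_\kappa N$ be the number of messages of type $\kappa$. Omit all types with $p_\kappa<\delta/T$. This omits at most $\delta N$ further messages.

\subsection{The Labels}
\begin{claim}\label{cl:folner}
There is a nonempty set $F\subseteq\Z_N$ with $|F|\leq\Phi$ and $|F\triangle(F+h)|\leq2\xi|F|$ for all $h\in S$.
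\end{claim}
\begin{IEEEproof}
Let $S_t$ be the set of sums of $t$ elements of $S$, with $S_0=\{0\}$. These sets are nested because $0\in S$, and $|S_t|\leq(t+1)^s$. By the choice of $t_0$, some $t<t_0$ satisfies $|S_{t+1}|\leq(1+\xi)|S_t|$. Take $F=S_t$, and note that $F$ and $F+h$ both lie in $S_{t+1}$.
\end{IEEEproof}

Give every $z\in\Z_N$ a priority and, independently, a random mark. The mark is the remaining type $\kappa$ with probability $p_\kappa$, and it is ``reserved'' otherwise. By~\eqref{eq:n}, the latter has probability at least $\varepsilon$. Let $\Lambda(y)$ be the mark of the center of $y+F$. For every link $r$, the label of the cell $(r,y)$ is $\Lambda(y)$. By~\eqref{eq:hash} and Claim~\ref{cl:folner},
\begin{equation}\label{eq:inv}
\Pr[\Lambda(y)\neq\Lambda(y+h)]\leq2\xi,\qquad h\in S.
\end{equation}

\begin{lemma}\label{lem:partial}
A partial assignment that avoids the reserved cells can be constructed so that the expected number of omitted messages is at most $4\delta N$.
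\end{lemma}
\begin{IEEEproof}
Fix a remaining type $\kappa$ with roots $r_0,\dots,r_{m-1}$. We apply Lemma~\ref{lem:pack} to its messages, with
$$p=p_\kappa,\quad b_{i,j}=a_{i,r_j},\quad U=\{(j,y):\Lambda(y)=\kappa\}.$$
Let $(j,y)\sim(j',y')$ if $y-y'\in F-F$. The label $\Lambda(y)$ depends only on the priorities and marks in $y+F$, so pairwise unrelated points have independent labels. A point is related to at most $k\Phi^2$ points, which gives (P1) for large $N$. The condition in (P2) restricts $b_{i,j'}-b_{i,j}$ to at most $\Phi^2$ values. By~\eqref{eq:rare}, at most $\Phi^2\psi(\eta)N=\gamma N$ messages satisfy it. By~\eqref{eq:gamma}, the lemma omits at most $\delta N/T$ messages of type $\kappa$ in expectation. Over all types this is at most $\delta N$.

The placed messages of type $\kappa$ have distinct slots on every root. They have the same shifts, so their slots are distinct on every link. They also have the same color. By Claim~\ref{cl:color} they do not collide with each other.

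Finally, omit every placed message that has a cell whose label is not its type. For a fixed type, each of the $2k$ cells of a message is at position $y+h$, where $y$ is its slot on a fixed root and $h\in S$ is fixed. The slots $y$ of different messages are distinct and have the correct label. By~\eqref{eq:inv}, this step omits at most $T\cdot2k\cdot2\xi N=\delta N$ messages in expectation.

Now messages of different types use disjoint cells, and no reserved cell is used. Together with the $2\delta N$ messages omitted earlier, the expected loss is at most $4\delta N$.
\end{IEEEproof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:main}
For every $k\geq2$ and $\lambda<1$ there is a $P_0$ such that every instance with $P\geq P_0$ and load at most $\lambda$ is feasible. An assignment can be found in expected polynomial time.
\end{theorem}
\begin{IEEEproof}
Choose $\varepsilon=1/q$ with $\lambda<1-2\varepsilon$, so that~\eqref{eq:n} holds for large $P$. By Lemma~\ref{lem:partial} and Markov's inequality, with probability at least $1/2$ the partial assignment omits at most $8\delta N=\varepsilon^{2k}N/(6k)$ messages.

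Condition on the priorities, and group the cells $(r,y)$ according to the center of $y+F$. These clusters have at most $k\Phi$ cells, and they are reserved independently. Hence the conclusion of Lemma~\ref{lem:complete} holds with probability $1-o(1)$.

For large $N$ both events occur with probability at least $1/3$, and then we obtain an assignment. Every step takes time polynomial in $N$, and the construction is repeated until it succeeds.
\end{IEEEproof}

The theorem extends to networks in which each message crosses only a subset of the $k$ links, called its \emph{route}. It shows that, asymptotically, no choice of delays is worse than having no delays at all.

\begin{corollary}
Let $\chi$ be the least number of groups into which the messages can be divided so that the routes in each group are pairwise disjoint. For feasibility under all delays, the condition $\chi\leq\lceil P\rceil$ is necessary, and the condition $\chi\leq M_k(P)=(1-o(1))P$ is sufficient.
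\end{corollary}
\begin{IEEEproof}
For sufficiency, treat each group as one message, with arbitrary delays on the links that it does not use. For necessity, take an assignment for zero delays, stretch it to period $\lceil P\rceil$, and round it to integer offsets as in Claim~\ref{cl:round}. Messages with equal offsets have disjoint routes.
\end{IEEEproof}

\section{A Construction for Two Links of Load $1-\exp(-c\sqrt{\ln P})$}\label{sec:two}
The bound on $P_0$ in Section~\ref{sec:main} is of tower type. This section proves the much better bound of Theorem~\ref{th:all}(c) for $k=2$. The almost invariant labels are replaced by a permutation of $\Z_N$ that moves long intervals rigidly and uses the frequent delays in the right proportions.

\subsection{Merging Two Permutations}
\begin{definition}\label{def:break}
A \textbf{breakpoint} of a permutation $\pi$ of $\Z_N$ is an element $x$ with $\pi(x+1)\neq\pi(x)+1$. Let $\nu_\pi(h)$ be the fraction of elements $x$ with $\pi(x)-x=h$. The \textbf{deficiency} of $\pi$ with respect to a probability distribution $\mu$ on $\Z_N$ is
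$$\df(\pi,\mu)=\sum_h\big(\mu(h)-\nu_\pi(h)\big)_+.$$
\end{definition}

Two permutations are two perfect matchings between the cells of the two links, and their union consists of alternating cycles. We cut these cycles into long paths and keep one of the two matchings on each path. The difficulty is to make the same choice on most neighboring paths, so that few breakpoints are created.

\begin{lemma}\label{lem:merge}
Let $J,L$ be positive integers with $N\geq J^2L^4$, and let $g\geq J^2L^3$. Let $\pi_0,\pi_1$ be permutations with at most $g$ breakpoints each. Let $\mu_0,\mu_1$ be distributions such that $\mu=(\mu_0+\mu_1)/2$ has support of size at most $J$. Then there is a permutation $\pi$ with at most $100Lg$ breakpoints and
$$\df(\pi,\mu)\leq\frac{\df(\pi_0,\mu_0)+\df(\pi_1,\mu_1)}2+\frac{12}{\sqrt L}.$$
It can be found in expected polynomial time.
\end{lemma}
\begin{IEEEproof}
Let $\sigma=\pi_1^{-1}\pi_0$. It has at most $2g$ breakpoints. Put $w=\lfloor N/(J^2L^4)\rfloor$, so that $N/w\leq2Lg$, and define
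$$F_t(x)=\bigcup_{i\in[t]}\big(\sigma^ix+[w]\big).$$
Let $\varphi(t)$ be the average of $\ln|F_t(x)|$ over $x\in\Z_N$. Since $w\leq|F_t(x)|\leq tw$, some $t\in\{1,\dots,L\}$ satisfies
$$\varphi(t+1)-\varphi(t)\leq\frac{\ln(L+1)}L\leq\frac1{\sqrt L}.$$
Fix this $t$. Give every $z\in\Z_N$ a priority and an independent uniform bit. Let $\beta(x)$ be the bit of the center of $F_t(x)$, and set
$$\pi'(x)=\pi_{\beta(x)}(x),\qquad X=\{x:\beta(x)=\beta(\sigma x)\}.$$
The equality $\pi_0(x)=\pi_1(x')$ means that $x'=\sigma x$, so $\pi'$ is injective on $X$. Let $\pi$ agree with $\pi'$ on $X$, and let it map $[N]\setminus X$ onto $[N]\setminus\pi'(X)$ in increasing order.

\textbf{The deficiency.} We have $F_t(x)\cup F_t(\sigma x)=F_{t+1}(x)$. By~\eqref{eq:hash} and the inequality $1-z\leq\ln(1/z)$,
$$\Pr[x\notin X]\leq\ln\frac{|F_{t+1}(x)|}{|F_t(x)|}+\ln\frac{|F_{t+1}(x)|}{|F_t(\sigma x)|}.$$
Summing over $x$ gives $\E(N-|X|)\leq2N/\sqrt L$.

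Let $Z_h$ count the $x\in\Z_N$ with $\pi'(x)-x=h$. Its mean is $N(\nu_{\pi_0}(h)+\nu_{\pi_1}(h))/2$. The bits $\beta(x),\beta(x')$ are independent unless $F_t(x)$ meets $F_t(x')$, and for a given $x$ this happens for at most $2L^2w$ values $x'$. Hence $\operatorname{Var}Z_h\leq2L^2wN\leq2N^2/(JL)^2$. With $h$ ranging over the support of $\mu$, the quantity
$$W=N-|X|+\sum_h|Z_h-\E Z_h|$$
therefore satisfies $\E W\leq2N/\sqrt L+\sqrt2N/L\leq4N/\sqrt L$. By construction, $\df(\pi,\mu)$ exceeds the average of the two given deficiencies by at most $W/N$.

\textbf{The breakpoints.} Let $Y$ count the $x$ with $\beta(x+1)\neq\beta(x)$. For all but at most $2gL$ values of $x$, none of the elements $\sigma^ix$, $i\in[t]$, is a breakpoint of $\sigma$. For these $x$ we have $F_t(x+1)=F_t(x)+1$. Every maximal cyclic interval in $F_t(x)$ has at least $w$ elements, so~\eqref{eq:hash} gives $\Pr[\beta(x+1)\neq\beta(x)]\leq2/w$. Thus $\E Y\leq2gL+2N/w\leq6Lg$.

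Cut $[N]$ after every breakpoint of $\pi_0$ or $\pi_1$, and wherever $\beta$ or $\beta\circ\sigma$ changes its value. The function $\beta\circ\sigma$ changes at most $Y+2g$ times, so we obtain at most $R=2Y+4g+1$ intervals. Each interval lies inside $X$ or outside $X$, and $\pi'$ is a translation on it. It follows that $[N]\setminus\pi'(X)$ is a union of at most $R+1$ intervals. If $x$ is a breakpoint of $\pi$, then either $x$ ends one of the former intervals or $\pi(x)$ ends one of the latter. Hence $\pi$ has at most $2R+1=4Y+8g+3$ breakpoints.

By Markov's inequality, with probability at least $1/3$ both $W\leq12N/\sqrt L$ and $Y\leq18Lg$. In that case $\pi$ has the two required properties.
\end{IEEEproof}

\begin{corollary}\label{cor:perm}
There is an absolute constant $K$ with the following property. Let $0<\delta\leq1/2$, let $\mu$ have support of size at most $s$, and let $G=\exp(K\ln^2(s/\delta))$. If $N\geq G$, then a permutation $\pi$ with at most $G$ breakpoints and $\df(\pi,\mu)\leq\delta$ can be found in expected polynomial time.
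\end{corollary}
\begin{IEEEproof}
Let $J=2^t$ be the least power of two with $J\geq2s/\delta$, and let $L=\lceil(24t/\delta)^2\rceil$. Take a list of $J$ residues in which each $h$ appears at least $\lfloor J\mu(h)\rfloor$ times. For each entry $h$, the rotation $x\mapsto x+h$ has no breakpoints and has deficiency zero with respect to the point mass at $h$.

Merge these rotations by Lemma~\ref{lem:merge} along a complete binary tree of depth $t$. The result has at most $(100L)^tJ^2L^3$ breakpoints. Its deficiency with respect to $\mu$ is at most $12t/\sqrt L+s/J\leq\delta$. Both $(100L)^tJ^2L^3$ and $J^2L^4$ are $\exp(O(\ln^2(s/\delta)))$.
\end{IEEEproof}

\subsection{Blocks and Their Labels}
Let $k=2$ and $q=\lceil\exp(c_0\sqrt{\ln P})\rceil$, where $c_0>0$ is a small absolute constant. With $\varepsilon$ and $N$ as in Section~\ref{sec:tools}, put
$$\delta=\varepsilon^5,\quad\eta=\delta^{49},\quad B=\lceil\sqrt N\rceil,\quad u=\lfloor\delta B\rfloor.$$
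We assume that $P$ is large. Note that every fixed power of $q$ is $N^{o(1)}$.

Divide $[0,N)$ into \emph{windows} $[ju,(j+1)u)$, the last of which may be shorter. A message is \textbf{heavy} if the window of its delay contains the delays of at least $\eta N$ messages, and it is \textbf{light} otherwise. The \emph{rounded delay} of a heavy message is the left end of its window. Let $n_H$ be the number of heavy messages and let $\mu$ be the distribution of their rounded delays. If $n_H=0$, let $\mu$ be any point mass. The support of $\mu$ has at most $1/\eta$ elements. If $c_0$ is small enough, Corollary~\ref{cor:perm} gives a permutation $\pi$ with $\df(\pi,\mu)\leq\delta$ and at most $N^{1/4}$ breakpoints.

Cut $[N]$ after every breakpoint of $\pi$ and before every multiple of $B$. This gives at most $2N/B$ intervals, called \textbf{blocks}. Each block has at most $B$ elements, and $\pi$ translates it by a fixed amount, its \emph{displacement}. A block $A$ defines the cluster that consists of the cells of $A$ on link~$0$ and the cells of $\pi(A)$ on link~$1$.

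There are at most $q$ colors, since $d_{i,0}=0$. Let $p_\kappa N$ be the number of light messages of color $\kappa$. Label the clusters independently: ``heavy'' with probability $n_H/N$, $\kappa$ with probability $p_\kappa$, and ``reserved'' otherwise. By~\eqref{eq:n}, the last label has probability at least $\varepsilon$.

\begin{lemma}\label{lem:heavy}
The heavy messages can be placed without collisions inside the heavy clusters, omitting at most $4\delta N$ of them in expectation.
\end{lemma}
\begin{IEEEproof}
Consider a heavy block $\{y,\dots,y+\ell-1\}$ with displacement $h$. Take any set of at most $\ell-u$ messages with rounded delay $h$. Sort them by increasing delay and give them the offsets $y,y+1,\dots$. Consecutive starting points are then at least $1$ apart on both links. The delays lie in $[h,h+u)$, so the arcs on link~$1$ stay inside $[y+h,y+h+\ell)$. Thus the messages stay inside the cluster.

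Fill all heavy blocks in this way. Let $Y_h$ be the total size of the heavy blocks with displacement $h$. Then $\E Y_h=n_H\nu_\pi(h)$ and $\operatorname{Var}Y_h\leq BN$. The number of omitted heavy messages is at most
$$\sum_h\big(n_H\mu(h)-Y_h\big)_++u\cdot\frac{2N}B.$$
Its expectation is at most $\delta N+\sqrt{BN}/\eta+2\delta N\leq4\delta N$.
\end{IEEEproof}

\begin{lemma}\label{lem:light}
The light messages can be placed without collisions inside the clusters labeled by their colors, omitting at most $3\delta N$ of them in expectation.
\end{lemma}
\begin{IEEEproof}
Omit the colors with $p_\kappa<\delta\varepsilon$. They have at most $\delta N$ messages in total. For each other color $\kappa$, apply Lemma~\ref{lem:pack} with $m=2$, $p=p_\kappa$, $b_{i,r}=a_{i,r}$, and with $U$ the set of cells labeled $\kappa$. Two cells are related if they lie in the same cluster.

Take $\gamma=3\eta/\delta=3\delta^{48}$. Condition (P1) holds since $2B\leq\gamma N$. The condition in (P2) restricts $d_i$ to an arc of length at most $B$. Such an arc meets at most $B/u+3\leq3/\delta$ windows, and each window contains the delays of fewer than $\eta N$ light messages. Hence (P2) holds. Over all colors, the expected number of messages omitted by the lemma is at most
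$$q\,K_2\,\gamma^{1/12}(\delta\varepsilon)^{-2}N\leq2K_2\varepsilon^2\delta N\leq\delta N.$$

Finally, omit every message whose slot on some link is the last cell of a block or of its image. There are at most $4N/B\leq\delta N$ such messages. All cells of each remaining message are labeled by its color. Messages of different colors therefore use disjoint cells, and messages of one color do not collide by Claim~\ref{cl:color}.
\end{IEEEproof}

\begin{theorem}\label{th:two}
There is a constant $c>0$ such that, for all large $P$, every instance with two links and load at most $1-\exp(-c\sqrt{\ln P})$ is feasible. An assignment can be found in expected polynomial time.
\end{theorem}
\begin{IEEEproof}
Take $c=c_0/2$, so that~\eqref{eq:n} holds for large $P$. Lemmas~\ref{lem:heavy} and~\ref{lem:light} use disjoint clusters and avoid the reserved ones. With probability at least $1/2$ they omit at most $14\delta N\leq\varepsilon^4N/12$ messages. The conclusion of Lemma~\ref{lem:complete} with $b=2B$ fails with probability at most $N\exp(-\varepsilon^8N/(32B))=o(1)$. Hence the construction gives an assignment with probability at least $1/3$, and it is repeated until it succeeds.
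\end{IEEEproof}

\section{An Upper Bound on $M_k(P)$}\label{sec:upper}
This section proves Theorem~\ref{th:all}(d), using only two kinds of messages. We return to period $P$ and unit length, and assume that $P$ is large. Put
$$g=\Big\lfloor\frac{P^{1/k}}4\Big\rfloor+\frac12,\qquad Q=\Big\lfloor\frac Pg\Big\rfloor,\qquad h=\frac PQ,$$
and $L=\lceil Q^{1/(k-1)}\rceil$. Then $Q=\Theta(P^{1-1/k})$ and $L=O(P^{1/k})$. Also $0\leq h-g<g/Q<1/4$, so $h$ is at distance at least $1/4$ from every integer.

Let $n=M_k(P)$ and $s=P-n$. Take $\lceil n/2\rceil$ \emph{red} messages with all delays zero. Take $\lfloor n/2\rfloor$ \emph{blue} messages with delay $0$ on link $0$ and delay $L^{r-1}h$ on each link $r\geq1$. Fix an assignment. Every link is idle for a total time of $s$. Divide the period into the windows $W_t=[th,(t+1)h)$, $t\in\Z_Q$.

\begin{claim}\label{cl:mixed}
At most $12s$ windows contain both a red offset and a blue offset.
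\end{claim}
\begin{IEEEproof}
Let $W_t$ contain a red offset $x$ and a blue offset $y$. On any link, the time from one starting point to another is an integer plus the idle time between them. Thus $|y-x|$ is an integer plus $\iota_0$, where $\iota_0$ is at most the idle time of link~$0$ in $W_t$. Likewise, $y+h-x$ is an integer plus $\iota_1$, where $\iota_1$ is at most the idle time of link~$1$ in $W_t\cup W_{t+1}$. Hence $h\equiv\iota_1\pm\iota_0\pmod1$, and so $\iota_0+\iota_1\geq1/4$. The sum of $\iota_0+\iota_1$ over all such windows is at most $3s$.
\end{IEEEproof}

Let $\mathcal B$ be the union of the blue arcs on link~$0$. In what follows, $|\cdot|$ denotes length.

\begin{claim}\label{cl:shift}
For all $j\in[Q]$, $|(\mathcal B+jh)\setminus\mathcal B|\leq(k-1)Ls$.
\end{claim}
\begin{IEEEproof}
The red messages occupy the same set on every link, and its complement has length $|\mathcal B|+s$. This complement contains both $\mathcal B$ and $\mathcal B+L^{r-1}h$. Hence $|(\mathcal B+L^{r-1}h)\setminus\mathcal B|\leq s$ for $1\leq r\leq k-1$. Writing $j<L^{k-1}$ in base $L$ expresses $jh$ as a sum of at most $(k-1)L$ such shifts, and the claim follows by the triangle inequality.
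\end{IEEEproof}

\begin{theorem}
For every $k\geq2$, $P-M_k(P)=\Omega(P^{1-1/k})$.
\end{theorem}
\begin{IEEEproof}
We may assume that $s<Q/64$, since otherwise we are done. Then $n=(1-o(1))P$. A window contains at most $h+1$ offsets, so at least $(1/2-o(1))Q$ windows contain a red offset. By Claim~\ref{cl:mixed}, at least $Q/4$ windows contain no blue offset.

Remove the first unit of time from each of these windows, and let $\mathcal Y$ be the union of what remains. Then $\mathcal Y\cap\mathcal B=\emptyset$. A point outside the first unit of its window is moved into $\mathcal Y$ by at least $Q/4$ of the shifts $jh$, $j\in[Q]$. By averaging, some $j$ satisfies
$$|(\mathcal B+jh)\cap\mathcal Y|\geq\frac{|\mathcal B|-Q}4\geq\frac P{10}.$$
Claim~\ref{cl:shift} now gives $s\geq P/(10(k-1)L)=\Omega(P^{1-1/k})$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We determined the load up to which periodic messages with arbitrary delays can always cross $k$ shared links without buffering. It equals $1/k$ over all instances and tends to $1$ as the number of messages grows. For two links, the unavoidable idle time lies between $\Omega(\sqrt P)$ and $P\exp(-c\sqrt{\ln P})$. We do not know its true order, nor whether it is at most $P^{1-c}$ for some $c>0$. For $k\geq3$ our bound on the rate of convergence is much weaker, and improving it remains open. It would also be interesting to extend the results to messages of different lengths.

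\end{document}
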